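\documentclass[11pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newcommand{\A}{\mathbb{A}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Sh}{\mathrm{Sh}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\End}{\mathrm{End}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\KMS}{\mathrm{KMS}_\beta}\newcommand{\ad}{\mathrm{ad}}\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gt}{\widetilde{G}}\newcommand{\Zb}{\overline{Z}}\newcommand{\bs}{\backslash}
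\newcommand{\Hc}{\mathcal{H}}\newcommand{\Ac}{\mathcal{A}}\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}\newcommand{\Xf}{\mathfrak{X}}\newcommand{\pf}{\mathfrak{p}}

\title{Phase transitions and KMS states\\ of Bost-Connes-Marcolli systems\\ for Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the KMS states of the system that Ha and Paugam attach to a Shimura datum and an enveloping semigroup. The classification holds for every datum and level outside a finite set of temperatures, and at all temperatures when the adjoint group is $\Q$-simple. At low temperature the extremal states are the points of the Shimura variety, which answers a question of Ha and Paugam. As the temperature rises, this variety collapses in finitely many steps, governed by reciprocity maps, and the states are of type $\mathrm{III}_1$.
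\end{abstract}

\tableofcontents

\section{Introduction}

Bost and Connes \cite{BC} found a C*-dynamical system with a phase transition at the pole of Riemann's zeta function, and Connes and Marcolli \cite{CM} built its analogue for $\GL_2$. Ha and Paugam \cite{HP} placed both in one construction. Its input is a \emph{BCM pair}: a Shimura datum $(G,X)$, an enveloping semigroup $M\subset\End(V)$ of $G$, and a level structure $(L,K,K_M)$. Their main result on equilibrium states is that, where the partition function converges, each invertible point $y$ gives an extremal Gibbs state $\Phi_{\beta,y}$ of type $\mathrm{I}_\infty$. They asked \cite[\S6.2]{HP} whether, for large $\beta$, this identifies the set $\Ec_\beta$ of extremal $\KMS$ states with $\Sh(G,X)$. They also set the goal of finding the phase transitions of these systems.

The phases can be read off from cocharacters. Let $\Lambda$ be the set of nonzero dominant cocharacters of $G$ with no negative weight on $V$. Let $d(\lambda)$ be the sum of the weights of $\lambda$ on $V$, and $\delta(\lambda)$ the sum of its positive weights on $\mathrm{Lie}\,G$. Put
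$$
\beta_0=\max_{\lambda\in\Lambda}\frac{\delta(\lambda)}{d(\lambda)},\qquad
\beta_c=\max_{\lambda\in\Lambda}\frac{\delta(\lambda)+1}{d(\lambda)},\qquad
\Lambda_\beta=\{\lambda\in\Lambda\mid \beta d(\lambda)\le\delta(\lambda)+1\}.
$$
If $M=G$, then $\Lambda$ is empty and we put $\beta_0=\beta_c=0$.

\begin{main}
Consider any BCM pair, and let $\beta>0$.
\begin{enumerate}
\item The partition function converges exactly for $\beta>\beta_c$. In this range $y\mapsto\Phi_{\beta,y}$ induces a bijection $\Sh(G,X)\to\Ec_\beta$.
\item For $\beta_0<\beta\le\beta_c$ there is a natural bijection
$$\Ec_\beta\cong G(\Q)\bs\bigl(X/\Gt_{I_\beta}(\R)\bigr)\times\bigl(G(\A_f)/J_\beta\bigr).$$
Here $\Gt_{I_\beta}$ is the simply connected cover of the product of those $\Q$-simple factors of $G^\ad$ in which some $\lambda\in\Lambda_\beta$ is nontrivial, and $J_\beta$ is defined by the reciprocity maps of the $\lambda\in\Lambda_\beta$ (Definition \ref{Jbeta}). Only finitely many such quotients occur.
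\item For $\beta\le\beta_0$, a $\KMS$ state exists if and only if there is an admissible orbit type (Definition \ref{deftype}). This forces $\beta$ to lie in the finite set of rational numbers \eqref{exceptional}.
\item If $\beta\le\beta_0$ and $G^\ad$ is $\Q$-simple, then $\Ec_\beta$ is in bijection with the set of triples consisting of an admissible orbit type $O$, a point of the profinite group $G(\A_f)/J_O$, and a character of the discrete central group $Z_O/(Z_O\cap K)$. These groups are defined in Subsections \ref{classif} and \ref{proofmain}.
\item The extremal states in (2) and (4) are of type $\mathrm{III}_1$.
\end{enumerate}
\end{main}

One case is not classified. When $G^\ad$ has several simple factors and $\beta$ is one of the finitely many values in (3), we decide only whether KMS states exist. Section \ref{counter} shows that the description underlying (2) and (4) is false in that case.

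Earlier classifications treat particular groups. Laca, Larsen and Neshveyev settled the multiplicative group of a number field \cite{LLN2}, after the imaginary quadratic case \cite{CMR}. They also completed the work of \cite{CM} on $\GL_{2,\Q}$ for $\beta\ne0,1$, with time evolution given by the determinant \cite{LLN1}. Neshveyev \cite{Ne2} found the types in these cases. Shen \cite{Shen} treated an analogous $\GL_n$ system, where he constructs states at the exceptional integers without classifying them. The closest work is that of Abouamal \cite{Ab1,Ab2}, who treated $\GSp_4$ away from the values $1,2,3$ and stated a conjecture for $\GSp_{2n}$. Theorem \ref{siegel} gives the full answer for all $n$ and corrects this conjecture. We also work out the Hilbert modular case, and a unitary case in which uniqueness fails throughout the critical interval.

Several of our tools come from this literature. The passage to scaling measures and the use of Hecke equidistribution \cite{COU} are due to \cite{LLN1}, and the use of Dirichlet characters goes back to \cite{Ne1}. Lemma \ref{equi} is a version of the thickening argument of \cite{COU,GMO}, and Corollary \ref{expand} is akin to Mozes' theorem on epimorphic subgroups \cite{Mozes}. The reciprocity maps are of the kind constructed by Deligne \cite[2.4]{De}.

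\section{The Bost-Connes system as a model}

The mechanism is already visible for $G=\mathbb{G}_m$, $M=\A^1$. A $\KMS$ state then amounts to an equivariant family of probability measures $\nu_\rho$ on $\Sh=\Zh^\times$, indexed by $\rho\in\Zh$. The coordinates $\rho_p$ are independent, and $p$ divides $\rho_p$ with probability $p^{-\beta}$.

Let $\chi$ be a character of $\Zh^\times$ and $u$ a bounded function of finitely many coordinates. Put $\Phi(\rho)=u(\rho)\nu_\rho(\chi)$. For large $p$, multiplying $\rho_p$ by $p$ multiplies $\Phi$ by $\chi'(p)$, where $\chi'$ is the corresponding Dirichlet character. The centered conditional expectations of $\Phi$ on single coordinates are orthogonal, so Bessel's inequality gives
$$|\mathbb{E}\,\Phi|^2\sum_p p^{-\beta}|1-\chi'(p)|^2<\infty .$$
For $\beta\le1$ this forces $\nu_\rho$ to be the Haar measure. For $\beta>1$, almost every $\rho$ is an idele, and $\nu_\rho=\rho\nu$ with $\nu$ arbitrary.

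In general a cocharacter $\lambda$ will occur at $p$ with probability of order $p^{\delta(\lambda)-\beta d(\lambda)}$. Those in $\Lambda_\beta$ occur infinitely often, and each forces some invariance of $\nu_\rho$.

\section{Background material}

\subsection{BCM systems}
We follow \cite{HP}. Write $G_f=G(\A_f)$ and $S=\Sh(G,X)$. Let $\Zb\subset G_f$ be the closure of the group of central elements of $G(\Q)$ acting trivially on $X$. Then $S=G(\Q)\bs X\times(G_f/\Zb)$ (\cite[2.1.10]{De}, \cite[3.7]{Pink}). The group $G_f$ acts by $g[x,l]=[x,lg^{-1}]$, and the stabilizer of $[x,l]$ is $l^{-1}G(\Q)_x\,l\,\Zb$.

Put $N(g)=|\det(g|V)|_{\A_f}^{-1}$. As in the examples of \cite{HP}, we take $M$ closed in $\End(V)$. (Otherwise use a closed embedding of $M$, keeping $N$ and $d$.) We use only that $M$ is a closed subsemigroup with $M\cap\GL(V)=G$ and with the following property.
\begin{quote}
$(*)$ For $m\in M(k)$, with $k$ algebraically closed, $mV$ is the fixed space $V^\lambda$ of a cocharacter $\lambda$ of $G$ with no negative weight on $V$.
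\end{quote}
Enveloping semigroups satisfy $(*)$. Indeed $m=\lim_{t\to0}g(t)$ with $g\in G(k((t)))$, and the Cartan decomposition gives $m=g_1(\lim\lambda(t))g_2$ with $g_1,g_2\in G(k)$.

The subgroup $K\subset G_f$ and the subsemigroup $K_M\subset M(\A_f)$ are compact open, and $K\subset K_M$. We do not assume $K$ neat. Let $G_f$ act diagonally on $M(\A_f)\times S$, and put $Y=K_M\times S$ and $\Omega=G_fY$. The algebra $\Hc$ consists of the compactly supported continuous functions on $\{(g,y)\in G_f\times Y\mid gy\in Y\}$ that satisfy $f(k_1gk_2^{-1},k_2y)=f(g,y)$ for $k_1,k_2\in K$. Its operations are
$$(f_1f_2)(g,y)=\sum_{h\in K\bs G_y}f_1(gh^{-1},hy)f_2(h,y),\qquad f^*(g,y)=\overline{f(g^{-1},gy)},$$
where $G_y=\{h\mid hy\in Y\}$. Convolution defines representations $\pi_y$ on $\ell^2(K\bs G_y)$, and $\Ac$ is the completion for $\sup_y\|\pi_y(f)\|$. The time evolution is $\sigma_t(f)(g,y)=N(g)^{it}f(g,y)$. For $y\in K_M^\times\times S$, the state $\Phi_{\beta,y}$ is the normalized Gibbs state of $\pi_y$ with Hamiltonian $\log N$.

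\subsection{Cocharacters and good primes}
Let $X_*$ be the cocharacter lattice of $G$, with the Galois action preserving the dominant chamber. Let $C\subset X_*\otimes\R$ be the cone on which all weights of $V$ are nonnegative. It is rational polyhedral and stable under the Weyl and Galois groups, and $d>0$ on $C-\{0\}$. Since $\delta$ is linear on the dominant chamber, $\beta_0$ is attained on an edge. Only finitely many $\lambda\in\Lambda$ have $d(\lambda)$ below a given bound, so $\beta_c$ is attained too.

Put $\ell(\lambda)=\beta d(\lambda)-\delta(\lambda)$. For $\beta>\beta_0$ we have $\ell(\lambda)\gg\|\lambda\|$ on $\Lambda$. Hence $\Lambda_\beta=\{\ell\le1\}$ is finite, and it is empty exactly when $\beta>\beta_c$.

For a nonzero face $F$ of $C$, let $\lambda_F$ be the sum of the primitive generators of its edges. The \emph{exceptional set} is
\begin{equation}\label{exceptional}
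\{\delta(\lambda_F)/d(\lambda_F)\mid F\text{ a nonzero face of }C\}\subset[0,\beta_0].
\end{equation}

Fix a finite set $\Sigma$ of primes outside which $G$ is reductive over $\Z_p$, and such that
$$K=K_\Sigma\times\prod_{p\notin\Sigma}K_p,\quad K_p=G(\Z_p),\qquad K_M=K_{M,\Sigma}\times\prod_{p\notin\Sigma}M(\Z_p).$$
A \emph{place} $v$ is a prime outside $\Sigma$, or $\Sigma$ itself. A \emph{split prime} is a prime outside $\Sigma$ that splits completely in a fixed Galois extension splitting $G$. For $p\notin\Sigma$, the set $G(\Q_p)\cap M(\Z_p)$ is the disjoint union of $K_p$ and of the sets $K_p\lambda(p)K_p$, for $\lambda\in\Lambda$ fixed by Frobenius. On such a double coset $N=p^{d(\lambda)}$. By Macdonald's formula \cite[3.2]{Mac}, its volume is $\asymp p^{\delta(\lambda)}$, uniformly in $p$ and $\lambda$.

\subsection{Three cited results}\label{cited}
We use freely strong approximation, Kneser's theorem, the Hasse principle and finiteness of class numbers \cite{PR}. We also need the following.

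\emph{Adelic mixing} \cite[\S1]{GMO}. Let $H$ be simply connected and almost $\Q$-simple, and let $\xi\in L^2(H(\Q)\bs H(\A))$ have mean zero. Then $\langle h\xi,\xi\rangle\to0$ as $h\to\infty$ in $H(\A)$.

\emph{KMS states of groupoids} \cite[Theorem 1.3]{Ne3}. Let $\mathcal{G}$ be a second countable locally compact \'etale groupoid with a continuous real cocycle $c$, and let $\beta\neq0$. The $\KMS$ states of $C^*(\mathcal{G})$ correspond bijectively to pairs $(\mu,\tau)$ through
$$f\mapsto\int\sum_{g\in\mathcal{G}_x^x}f(g)\tau_x(g)\,d\mu(x).$$
Here $\mu$ is a quasi-invariant probability measure on the units with Radon-Nikodym cocycle $e^{-\beta c}$, and $\tau$ is a measurable, conjugation invariant field of states on the isotropy groups.

\emph{Strict equivariance} \cite[Proposition B.5]{Zi}. An almost everywhere equivariant Borel map from a standard quasi-invariant measured $G_f$-space to a standard Borel $G_f$-space agrees almost everywhere with an equivariant Borel map defined on an invariant conull set.

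\section{Invariant measures on Shimura varieties}

\subsection{Quotients and reciprocity maps}
Let $G_i^\ad$, $i\in I_G$, be the $\Q$-simple factors of $G^\ad$, and $\Gt_i$ their simply connected covers. For $I\subset I_G$ put
$$\Gt_I=\prod_{i\in I}\Gt_i,\qquad G_I=\ker\Bigl(G\to\prod_{i\notin I}G_i^\ad\Bigr).$$
Let $G_I(\Q)^+$ be the subgroup of $G_I(\Q)$ acting trivially on $\pi_0(X)$. Let $J_I$ be the closure of the image of $\Gt_I(\A_f)G_I(\Q)^+$ in $G_f$. In particular $J_\emptyset=\Zb$.

Commutators of $G_f$ with $G_I(\A_f)$ come from $\Gt_I(\A_f)$. So $J_I$ is normal, and
$$\Pi_I=G_I(\A_f)/J_I$$
is central in $G_f/J_I$. It is totally disconnected, and compact by finiteness of the class number of $G_I$. Thus it is profinite, and its characters have finite order.

For a number field $E$, identify $\Gal(E^{\rm ab}/E)$ with $\A_{E,f}^\times$ modulo the closure of the totally positive elements.

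\begin{lemma}\label{recip}
Let $\lambda\in X_*$ be fixed by $\Gal(\overline\Q/E)$ and trivial in $G_i^\ad$ for $i\notin I$. There is a continuous homomorphism $r_{\lambda,E}:\Gal(E^{\rm ab}/E)\to\Pi_I$, additive in $\lambda$, with the following property. For almost all primes $\pf\mid p$ of degree one, it sends the uniformizer $p\in E_\pf$ to the class of $\lambda_\pf(p)$, where $\lambda_\pf$ is the conjugate of $\lambda$ over $E_\pf=\Q_p$.
\end{lemma}
\begin{proof}
Take a central extension $B$ of $G_I^\circ$ by an induced torus $Q$, with derived group $\Gt_I$ (a $z$-extension), and put $D=B/\Gt_I$. By the theorems of Kneser and Lang, $D(\A_f)=B(\A_f)/\Gt_I(\A_f)$, and this group maps to $\Pi_I$. By the Hasse principle and the connectedness of $\Gt_I(\R)$, every element of $D(\Q)\cap D(\R)^\circ$ lifts to $B(\Q)\cap B(\R)^\circ$. So it dies in $\Pi_I$.

Since $X_*(Q)$ is a permutation lattice, $H^1(E,X_*(Q))=0$, and $\lambda$ has an invariant lift to $B$. This gives $\mathbb{G}_{m,E}\to D_E$ and, by the norm, $\mathrm{Res}_{E/\Q}\mathbb{G}_m\to D$. The composite $\A_{E,f}^\times\to D(\A_f)\to\Pi_I$ kills the totally positive elements. It is independent of the lift, as $Q(\A_f)$ dies in $\Pi_I$. Additivity and the values at degree one primes follow from the construction.
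\end{proof}

\begin{definition}\label{Jbeta}
For $\beta>\beta_0$, let $I_\beta$ be the set of $i$ such that some $\lambda\in\Lambda_\beta$ is nontrivial in $G_i^\ad$. Let $J_\beta\subset G_{I_\beta}(\A_f)$ be the inverse image of the subgroup of $\Pi_{I_\beta}$ generated by the images of the maps $r_\lambda=r_{\lambda,E_\lambda}$, $\lambda\in\Lambda_\beta$. Here $E_\lambda$ is the field of definition of $\lambda\in X_*$.
\end{definition}

As $\beta$ decreases to $\beta_0$, the pair $(I_\beta,J_\beta)$ changes only finitely often. Indeed, for $E\supset E_\lambda$ the image of $r_{\lambda,E}$ lies in that of $r_\lambda$. So by additivity the pair depends only on the subgroups of $X_*$ generated by $\Lambda_\beta^{\Gal(\overline\Q/E)}$, for the finitely many subfields $E$ of the splitting field. These form increasing chains, which stabilize.

\subsection{Equidistribution}
A \emph{test function} on $S$ is a function coming from $C_c(\Sh_{K'}(G,X))$ for some level $K'$. For $s=[x,l]$, let $\omega_s^I$ be the image of the invariant probability measure of $\Gt_I(\Q)\bs\Gt_I(\A)$ under $h\mapsto[h_\infty x,h_fl]$. Put $f^I(s)=\omega^I_s(f)$, and $f^i=f^{\{i\}}$.

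We have $\omega^I_{gs}=g\omega^I_s$, and $\Gt_I(\A_f)$ fixes $\omega_s^I$. For $\gamma\in G_I(\Q)^+$ we have $\gamma^{-1}x\in\Gt_I(\R)x$, so
$$\omega^I_{[x,l\gamma]}=\omega^I_{[x,\gamma l]}=\omega^I_{[\gamma^{-1}x,l]}=\omega^I_{[x,l]}.$$
Hence $J_I$ fixes every $\omega^I_s$.

\begin{lemma}\label{equi}
Let $f$ be a test function fixed by a compact open subgroup $W\subset\Gt_i(\A_f)$. Let $g_n\in G_f$ satisfy $[W:W\cap g_n^{-1}Wg_n]\to\infty$. Then for every $s\in S$,
$$\int_W(f-f^i)(g_nws)\,dw\to0,$$
where $dw$ is the Haar probability measure.
\end{lemma}
\begin{proof}
Let $s=[x,l]$ and $W'=lWl^{-1}$. On $\Gt_i(\Q)\bs\Gt_i(\A)$ put $F_n(h)=f([h_\infty x,h_flg_n^{-1}])$. This function has mean $f^i(g_ns)$, and it is right invariant under $W_n=lg_n^{-1}Wg_nl^{-1}$. The integral in question equals $\int_{W'}F_n\,dw-f^i(g_ns)$.

Fix $\epsilon>0$. The function $f$ is uniformly continuous for the distance induced by an invariant metric on $X$. So there is a compact neighborhood $B$ of $1$ in $\Gt_i(\R)$ with $|F_n(hb)-F_n(h)|\le\epsilon$ for all $n$, $h$ and $b\in B$. Let $1+\xi$ be the density of the image of the normalized Haar measure of $B\times W'$. Then $\xi$ is bounded and has mean zero, and our integral is within $\epsilon$ of $\langle F_n,\xi\rangle$. Averaging over $W_n$ is an orthogonal projection fixing $F_n$, so
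$$|\langle F_n,\xi\rangle|^2\le\|f\|_\infty^2\int_{W_n}\langle w\xi,\xi\rangle\,dw.$$
The groups $W_n$ and $W'$ have equal volume, so $[W_n:W_n\cap W']\to\infty$. The proportion of $W_n$ lying in a given compact set therefore tends to $0$. By adelic mixing the right side tends to $0$.
\end{proof}

For a cocharacter $\lambda$, let $P_\lambda$ be the parabolic subgroup on whose Lie algebra $\lambda$ has weights $\le0$, and $U_\lambda$ its unipotent radical.

\begin{cor}\label{expand}
Let $\lambda$ be a cocharacter of $G$ over $\Q_p$, nontrivial in $G_i^\ad$. Put $a=\lambda(p)$ and $U=(U_\lambda\cap\Gt_i)(\Q_p)$. Suppose that $\eta=a^n\eta_n$ for all $n$, where the $\eta_n$ are $U$-invariant measures on $S$ dominated by one finite measure. Then $\eta(f)=\eta(f^i)$ for all test functions $f$. In particular $\eta$ is $\Gt_i(\A_f)$-invariant.
\end{cor}
\begin{proof}
Choose $W=W_p\times W^p$ fixing $f$, with an Iwahori factorization
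$$W_p=(W_p\cap P_{-\lambda})(W_p\cap U),\qquad a(W_p\cap P_{-\lambda})a^{-1}\subset W_p.$$
Then the average of $(f-f^i)(a^nws)$ over $W$ equals its average over $W_p\cap U$. By $U$-invariance, $\eta(f-f^i)$ is the integral of this average against $\eta_n$. Since $a$ expands $U$, Lemma \ref{equi} applies with $g_n=a^n$. We conclude by dominated convergence.
\end{proof}

\begin{prop}\label{ergodic}
Let $J$ be a closed subgroup with $J_I\subset J\subset G_I(\A_f)$. The extremal $J$-invariant probability measures on $S$ correspond bijectively to the points of
$$G(\Q)\bs\bigl(X/\Gt_I(\R)\bigr)\times(G_f/J).$$
For $I=I_G$ this set is the profinite group $G_f/J$.
\end{prop}
\begin{proof}
Put $\omega_s^J=\int_{J/J_I}j\omega_s^I\,dj$. This is a $J$-invariant probability measure. It is carried by the fibre through $s$ of the map from $S$ to the displayed set, and depends only on that fibre.

Let $\eta$ be $J$-invariant. Corollary \ref{expand}, applied to each $\Gt_i$, $i\in I$, at a split prime, gives $\eta=\int\omega_s^I\,d\eta(s)$. Hence $\eta=\int\omega_s^J\,d\eta(s)$. So $\omega_s^J$ is the only $J$-invariant probability measure on its fibre, and it is extremal. If $\eta$ is extremal, the invariant function $s\mapsto\omega_s^J$ is constant $\eta$-almost everywhere, so $\eta$ is one of these measures.

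The last assertion holds because $G(\Q)$ is transitive on $\pi_0(X)$, with stabilizer $G(\Q)^+\subset J$.
\end{proof}

\section{Scaling measures}

A \emph{scaling measure} is a measure $\mu$ on $\Omega$ with $\mu(Y)=1$ and
\begin{equation}\label{scaling}
\mu(gE)=N(g)^{-\beta}\mu(E)\qquad(g\in G_f).
\end{equation}
The solutions of \eqref{scaling} with $\mu(Y)\le1$ form a metrizable compact convex set, whose nonzero extreme points are the ergodic scaling measures. By Choquet's theorem every scaling measure is an integral of ergodic ones.

\subsection{Stabilizers in the semigroup}

\begin{lemma}\label{stab}
Let $m\in M(\Q_p)$ be singular, and let $H$ be its stabilizer for left multiplication. There is a cocharacter $\lambda$ of $H$ over $\Q_p$, conjugate to some $\lambda_F$, such that $mV=V^\lambda$, $U_\lambda\subset H$, and $H$ is normal in $P_\lambda$. If the orbit $G(\Q_p)m$ carries a nonzero Radon measure satisfying \eqref{scaling} for $G(\Q_p)$, then $\delta(\lambda)=\beta d(\lambda)$.
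\end{lemma}
\begin{proof}
The group $H$ is the pointwise fixer of $mV$. It is therefore normal in the stabilizer $P$ of $mV$. By $(*)$, $mV=V^{\lambda'}$ is the lowest weight space of some $\lambda'$, so $P\supset P_{\lambda'}$ is parabolic.

Let $T\subset P$ be a maximal torus over $\Q_p$. After conjugating by $P$ we may assume that $\lambda'$ lies in $T$. In the cone $C$ of $T$, the elements fixing $mV$ pointwise form a face $F$ containing $\lambda'$. This face is stable under the Galois group of $\Q_p$ and under the Weyl group of $P$. So $\lambda=\lambda_F$ is defined over $\Q_p$, and it is central in the Levi subgroup of $P$ containing $T$. As $\lambda$ is in the relative interior of $F$, we have $V^\lambda=mV$. Hence $P_\lambda\subset P$, and equality holds because $P_\lambda$ contains a Levi subgroup of $P$. The group $U_\lambda$ lowers weights, so it fixes $V^\lambda$.

A relatively invariant Radon measure on the orbit is given by a smooth density. The element $\lambda(p)$ fixes $m$, and the nonzero weights of $\lambda$ on $\mathrm{Lie}\,G/\mathrm{Lie}\,H$ are its positive weights on $\mathrm{Lie}\,G$. Comparing Jacobians at $m$ gives $p^{-\delta(\lambda)}=p^{-\beta d(\lambda)}$.
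\end{proof}

\subsection{Orbit types}

\begin{definition}\label{deftype}
An \emph{orbit type} $O$ is the choice, for each place $v$, of a left orbit $O_v$ of $G(\Q_v)$ in $M(\Q_v)$. Put $R_v=O_v\cap K_{M,v}$. The type is \emph{admissible} at $\beta$ if each $O_v$ carries a measure $m_v$ satisfying \eqref{scaling} for $G(\Q_v)$, with $m_v(R_v)=1$.
\end{definition}

The measures $m_v$ are unique. Write $P_v=m_v|_{R_v}$ and $(R,P)=\prod_v(R_v,P_v)$. Let $m_O$ be the restricted product of the $m_v$, a measure on $G_fR$. It satisfies \eqref{scaling}. It is ergodic by Kolmogorov's zero-one law, since an invariant function is independent of each coordinate. A scaling measure is \emph{of type $O$} if $\rho_v\in O_v$ for all $v$, at almost every point $(\rho,s)$.

\begin{lemma}\label{types}
Every ergodic scaling measure has a type. The type $O$ of a scaling measure is admissible, and the measure projects to $m_O$. Every admissible type occurs.
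\end{lemma}
\begin{proof}
The orbits of $G(\Q_v)$ are locally closed \cite[6.15]{BZ}, so the orbit space is countably separated. This gives the first claim.

Let $\mu$ be of type $O$, and let $F\ni\Sigma$ be a finite set of places. The measure $E\mapsto\mu(E\times\prod_{v\notin F}K_{M,v}\times S)$ on the homogeneous space $\prod_{v\in F}O_v$ satisfies \eqref{scaling}. It gives mass $1$ to the open set $\prod_{v\in F}R_v$. So it is the unique normalized relatively invariant measure, and this is a product. The second claim follows.

For the last claim, take the product of $m_O$ with a $G_f$-invariant probability measure on $S$. One exists by Proposition \ref{ergodic}.
\end{proof}

\begin{lemma}\label{dichotomy}
\begin{enumerate}
\item If $\beta>\beta_0$, the only admissible type is $O_v=G(\Q_v)$. We have $P_p(K_p)\to1$, and $P_p(K_p\lambda(p)K_p)\asymp p^{-\ell(\lambda)}$ for $\lambda\in\Lambda$ fixed by Frobenius. Moreover
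\begin{equation}\label{tail}
\sum_p\sum_{\lambda\in\Lambda-\Lambda_\beta}p^{-\ell(\lambda)}<\infty .
\end{equation}
\item If $\beta\le\beta_0$ and $O$ is admissible, then $O_p$ is singular at each split prime, and $\beta$ lies in the exceptional set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta_v$ be the integral of $N^{-\beta}$ over $G(\Q_v)\cap K_{M,v}$, with $K_v$ of volume $1$.

Suppose $\beta>\beta_0$. Lemma \ref{stab} excludes singular orbits. Since $\ell(\lambda)\gg\|\lambda\|$, we have $\zeta_p-1\ll\sum_\Lambda p^{-\ell(\lambda)}$, which is finite and tends to $0$. Off $\Lambda_\beta$ we have $\ell\ge1+\epsilon$ for some $\epsilon>0$, so the sum \eqref{tail} is at most $\sum_pp^{-1-\epsilon}\sum_\Lambda2^{1+\epsilon-\ell(\lambda)}$.

For $p\in\Sigma$, the Cartan decomposition covers $G(\Q_p)$ by sets $B\lambda(p)B$, with $B$ a fixed compact set, of volume $O(p^{\delta(\lambda)})$. Those meeting a given compact subset of $\End(V)$ have $\lambda$ at bounded distance from $C$. So $\zeta_\Sigma$ is finite too.

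If $\beta\le\beta_0$, some $\lambda\in\Lambda$ has $\ell(\lambda)\le0$. Its multiples make $\zeta_p$ infinite at split primes. So $O_p$ is singular there, and Lemma \ref{stab} applies.
\end{proof}

\subsection{The classification}\label{classif}
Fix an admissible type $O$, and suppose that we are in one of two cases.
\begin{itemize}
\item[(A)] $\beta>\beta_0$. Put $I=I_\beta$ and $\rho^0=1$.
\item[(B)] $\beta\le\beta_0$ and $G^\ad$ is $\Q$-simple. Put $I=I_G$ and choose $\rho^0\in R$.
\end{itemize}
Let $H_v\subset G(\Q_v)$ be the stabilizer of $\rho^0_v$, and put $R_p'=R_p\cap K_pG_I(\Q_p)\rho_p^0$. In both cases
\begin{equation}\label{almostall}
H_v\subset G_I(\Q_v),\qquad \sum_pP_p(R_p-R_p')<\infty.
\end{equation}
This follows from \eqref{tail} in case (A), and is trivial in case (B).

Let $\chi$ be a character of $\Pi_I$ that is trivial on every $H_v$. For large $p$ it is trivial on $K_p\cap G_I(\Q_p)$. We may then define $\chi_p$ on $R'_p$ by $\chi_p(ka\rho_p^0)=\chi(a)$, for $k\in K_p$ and $a\in G_I(\Q_p)$. Let $\Xf$ be the group of those $\chi$ for which
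\begin{equation}\label{series}
\sum_p(P_p\otimes P_p)\{(r,r')\in R_p'\times R_p'\mid\chi_p(r)\ne\chi_p(r')\}<\infty .
\end{equation}
We define $J_O\subset G_I(\A_f)$ as the intersection of the kernels of the $\chi\in\Xf$. It is closed and normal in $G_f$, and contains $J_I$ and the $H_v$. In case (B) it does not depend on $\rho^0$.

\begin{lemma}\label{JO}
In case (A), $J_O=J_\beta$.
\end{lemma}
\begin{proof}
As $P_p(K_p)\to1$, condition \eqref{series} says that $\sum_pP_p(\chi_p\ne1)<\infty$. By \eqref{tail}, only the $\lambda\in\Lambda_\beta$ matter. The conjugates of $\lambda$ fixed by Frobenius at $p$ correspond to the degree one primes $\pf\mid p$ of $E_\lambda$. So the condition is that, for each $\lambda\in\Lambda_\beta$, the sum of $p^{-\ell(\lambda)}$ over those $\pf$ with $\chi(r_\lambda(\pf))\ne1$ converges. Since $\ell(\lambda)\le1$, Chebotarev's theorem shows that this means $\chi\circ r_\lambda=1$.
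\end{proof}

Let $\mu$ be a scaling measure of type $O$, and disintegrate it as $\mu=\int\delta_\rho\otimes\nu_\rho\,dm_O(\rho)$. The $\nu_\rho$ are probability measures on $S$. We may assume that $\nu_{g\rho}=g\nu_\rho$ on an invariant conull set.

For use in Subsection \ref{factor} we allow a twist. Let $\Theta:\Omega\times\R\to[0,1]$ be a Borel function with $\Theta(gy,t+\log N(g))=\Theta(y,t)$. The main case is $\Theta=1$. Put $\eta_{\rho,t}=\Theta(\rho,\cdot,t)\nu_\rho$, so that
$$\eta_{\rho,t}\le\nu_\rho,\qquad\eta_{g\rho,t+\log N(g)}=g\eta_{\rho,t}.$$
Let $u:R\to[0,1]$ be a Borel function of finitely many coordinates, and put $\eta_t=\int u\,\eta_{\rho,t}\,dP$. For $p$ outside these coordinates and $r\in O_p$, let $\eta_t^{p,r}$ be the same integral with $\rho_p$ frozen at $r$. Then
\begin{equation}\label{equiv}
\eta^{p,gr}_{t+\log N(g)}=g\,\eta_t^{p,r}\qquad(g\in G(\Q_p)).
\end{equation}
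Centered functions of distinct coordinates are orthogonal in $L^2(P)$. So for bounded $f$, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_p\int_{R_p}|\eta_t^{p,r}(f)-\eta_t(f)|^2\,dP_p(r)\le\|f\|_\infty^2 .
\end{equation}

\begin{prop}\label{semisimple}
For each $t$ and almost every $\rho\in R$, we have $\eta_{\rho,t}(f)=\eta_{\rho,t}(f^I)$ for all test functions $f$.
\end{prop}
\begin{proof}
\emph{Case (B).} At a split prime $p$, the element $\rho_p$ is singular. The cocharacter $\lambda$ of Lemma \ref{stab} is not central, since $\delta(\lambda)=\beta d(\lambda)>0$. Both $a=\lambda(p)$ and $U_\lambda(\Q_p)$ fix $\rho$. So Corollary \ref{expand} applies, with $\eta_n=\eta_{\rho,t-n\log N(a)}$.

\emph{Case (A).} Fix $i\in I$, and $\lambda\in\Lambda_\beta$ nontrivial in $G_i^\ad$. Put $f_0=f-f^i$. It suffices to show that $\eta_t(f_0)=0$ for all $u$. For large split $p$, let $T_pf_0(s)$ be the average of $f_0(rs)$ over $r\in K_p\lambda(p)K_p$.

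Choose $W\subset\Gt_i(\A_f)$ fixing $f$, with $W_p=\Gt_i(\Z_p)$ for large $p$. Then
$$T_pf_0(s)=\int_{K_p}\int_Wf_0(\lambda(p)kws)\,dw\,dk .$$
For $g=\lambda(p)k$ we have $[W:W\cap g^{-1}Wg]\ge p$, as one sees on a root subgroup. So Lemma \ref{equi} shows that $T_pf_0\to0$ pointwise.

The double coset has probability $\gg1/p$, and $\sum1/p$ diverges over the split primes. By \eqref{bessel}, along some sequence of split primes the average of $\eta_t^{p,r}(f_0)$ over the double coset tends to $\eta_t(f_0)$. By \eqref{equiv} this average is $\eta^{p,1}_{t'}(T_pf_0)$, where $t'=t-d(\lambda)\log p$.

Put $\bar\nu=\int\nu_\rho\,dP$. The function $|T_pf_0|$ is $K_p$-invariant, so restricting the integral defining $\bar\nu$ to $\rho_p\in K_p$ gives
$$|\eta^{p,1}_{t'}(T_pf_0)|\le P_p(K_p)^{-1}\,\bar\nu(|T_pf_0|).$$
This tends to $0$ by dominated convergence.
\end{proof}

For a test function $f$ and a character $\chi$ of $\Pi_I$, put $f_\chi(s)=\int_{\Pi_I}\chi(a)^{-1}f^I(as)\,da$. Then $f_\chi(as)=\chi(a)f_\chi(s)$, and $f_\chi$ is $K_p$-invariant for large $p$.

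\begin{prop}\label{abelian}
Almost every $\nu_\rho$ is $J_O$-invariant.
\end{prop}
\begin{proof}
Take $\Theta=1$ and drop $t$. By Proposition \ref{semisimple}, $a\mapsto\eta(f\circ a)$ is a continuous function on $\Pi_I$, with Fourier coefficients $\eta(f_\chi)$. We must show that $\eta(f_\chi)\neq0$ implies $\chi\in\Xf$.

The measure $\nu_\rho$ is invariant under the stabilizer of $\rho_v$, which is conjugate to $H_v$. So $\eta(f_\chi)\ne0$ forces $\chi$ to be trivial on each $H_v$. For large $p$ and $r\in R_p'$, \eqref{equiv} then gives $\eta^{p,r}(f_\chi)=\chi_p(r)c_p$, with $c_p$ independent of $r$. By \eqref{bessel} and \eqref{almostall}, $|c_p|\to|\eta(f_\chi)|>0$. Applying \eqref{bessel} to two independent points $r,r'$, we get
$$\sum_p\iint_{R_p'\times R_p'}|\chi_p(r)-\chi_p(r')|^2\,dP_p\,dP_p<\infty.$$
As $\chi$ has finite order, this is \eqref{series}.
\end{proof}

\begin{theorem}\label{measures}
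In cases (A) and (B) there is an equivariant map $\psi:G_fR\to G_f/J_O$, defined $m_O$-almost everywhere. The formula
$$\mu_\nu=\int\delta_\rho\otimes\psi(\rho)\nu\;dm_O(\rho)$$
is an affine bijection from the $J_O$-invariant probability measures $\nu$ on $S$ onto the scaling measures of type $O$.
\end{theorem}
\begin{proof}
The group $\Xf$ is countable. We claim that, for almost every $\rho$ and each $\chi\in\Xf$, we have $\rho_p\in R_p'$ and $\chi_p(\rho_p)=1$ for all large $p$. In case (A) this follows from the Borel-Cantelli lemma. In case (B), that lemma gives $\chi_p(\rho_p)=\chi_p(\rho'_p)$ for large $p$, for almost every pair $(\rho,\rho')$. By Fubini's theorem the claim holds once we take for $\rho^0$ a typical $\rho'$.

Write $\rho_v=g_v\rho_v^0$, with $g_p=k_pa_p\in K_pG_I(\Q_p)$ for large $p$. The product $\prod k_p$ converges in $K$. The $a_p$ tend to $1$ in the profinite abelian group $G_I(\A_f)/J_O$, so their product converges there. Hence $\psi(\rho)=\lim\prod_vg_v$ exists in $G_f/J_O$. It is independent of the choices because $H_v\subset J_O$, and it is equivariant.

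Each $\mu_\nu$ is thus a scaling measure, and it determines $\nu$. Conversely, let $\mu$ be of type $O$. By Proposition \ref{abelian}, $\psi(\rho)^{-1}\nu_\rho$ is a well defined $J_O$-invariant probability measure. It is an invariant function of $\rho$, hence constant by ergodicity of $m_O$.
\end{proof}

\section{Operator theoretic results}

\subsection{From measures to states}
When $K$ is not neat, $\Ac$ need not be a groupoid algebra. We therefore work on the set $Y^\circ$ of points of $Y$ whose stabilizer in $K$ lies in $\Zb$. By compactness of $K$:
\begin{quote}
$(\dagger)$ If $y\in Y^\circ$ and $K_1\subset K$ is an open subgroup containing $K\cap\Zb$, then $y$ has a neighborhood $\Uc$ with $k\Uc\cap\Uc=\emptyset$ for all $k\in K-K_1$.
\end{quote}
Fix an open normal subgroup $K'\subset K$ with neat image in $G^\ad(\A_f)$. An element of $K'$ fixing a point of $S$ comes from a torsion element of $G^\ad(\Q)$, so it lies in $\Zb$. Applying $(\dagger)$ to $K_1=K'(K\cap\Zb)$ shows that $Y^\circ$ is open.

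\begin{lemma}\label{cover}
Finitely many translates of $Y^\circ$ cover $Y$.
\end{lemma}
\begin{proof}
Let $I$ be the set of factors in which some element of $C$ is nontrivial. Every group $H$ of Lemma \ref{stab} lies in $G_I$. Otherwise $H$ has nontrivial image in some $G_i^\ad$ with $i\notin I$. As $\Gt_i$ maps into $P_\lambda$, it normalizes $H$, so $H$ contains a coroot $\alpha^\vee$ of $\Gt_i$. Then $n\lambda+\alpha^\vee\in C$ for large $n$, a contradiction. If $I=\emptyset$ we get $Y^\circ=Y$, so assume $I\neq\emptyset$.

Let $D$ be the set of $s\in S$ whose stabilizer in $K$ has nontrivial image in $\prod_{i\in I}G_i^\ad(\A_f)$. By the above, $K_M\times(S-D)\subset Y^\circ$. The image of $D$ in the quasi-projective variety $\Sh_{K'}(G,X)$ is a union of connected components of fixed loci of elements of $K/K'$. It is therefore Zariski closed. Also $D$ contains no leaf $[\Gt_I(\R)x,l]$, since each of the countably many $\gamma\in G(\Q)$ involved fixes only a proper analytic subset of $\Gt_I(\R)x$.

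Fix a large split prime $q$. For $a\in\Gt_I(\Q_q)$ put $D_a=\{s\mid KaKs\subset D\}$. Hecke correspondences are algebraic, so $D_a$ is Zariski closed at level $K'$. By strong approximation, the $\Gt_I(\Q_q)$-orbit of any point is dense in its leaf at level $K$. So the $D_a$ have empty intersection, and by noetherianity finitely many of them do. Thus there are finitely many $g$, in finitely many double cosets $KaK$, such that each $s$ has some $gs\notin D$.

The cocharacter $\lambda_C$ is central and defined over $\Q$. The kernel of the action of $G$ on $V^{\lambda_C}$ contains all cocharacters in $C$, so $\Gt_I$ acts trivially there. Hence $\lambda_C(q)^na$ tends to the projection onto $V^{\lambda_C}$, which lies in the open set $M(\Z_q)$. So for large $n$, the central element $z=\lambda_C(q)^n$ satisfies $zgK_M\subset K_M$ for all our $g$. Since $zD=D$, each $y\in Y$ has some $zgy\in Y^\circ$.
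\end{proof}

\begin{prop}\label{states}
A $\KMS$ state exists if and only if a scaling measure exists. Suppose that, for every scaling measure, the stabilizer $Z_y\subset G_f$ of almost every $y$ lies in $\Zb$. Then
\begin{equation}\label{formula}
\varphi_{\mu,\tau}(f)=\int_Y\sum_{z\in Z_y/(Z_y\cap K)}\tau_y(z)f(z,y)\,d\mu(y)
\end{equation}
is a bijection onto the $\KMS$ states from the pairs $(\mu,\tau)$. Here $\mu$ is a scaling measure, and $\tau$ is a $G_f$-invariant measurable field of normalized positive definite functions on the groups $Z_y/(Z_y\cap K)$. The state is extremal exactly when $\mu$ is ergodic and $\tau$ is almost everywhere one character.
\end{prop}
\begin{proof}
\emph{Construction.} Let $\mu$ be a scaling measure. Since $G_f$ is unimodular,
$$\int_Y\sum_{h\in K\bs G_y}F(h,y)\,d\mu=\int_Y\sum_{h\in K\bs G_y}N(h)^{-\beta}F(h^{-1},hy)\,d\mu$$
for $K\times K$-invariant $F$. This shows that $f\mapsto\int f(1,y)\,d\mu$ is a $\KMS$ state.

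If the stabilizers are central, then $N$ is trivial on almost every $Z_y$, as $\beta\ne0$. The same identity then gives the KMS condition for \eqref{formula}. The abelian group $Z_y/(Z_y\cap K)$ permutes the basis of $\ell^2(K\bs G_y)$ freely and commutes with $\pi_y$. If $\tau_y$ is a character, the integrand of \eqref{formula} is therefore a limit of vector states of $\pi_y$, formed from F\o lner sets. By Bochner's theorem it is a state of $\Ac$ for any $\tau_y$.

\emph{Restriction to $Y^\circ$.} Let $\mathcal{G}$ be the quotient of $\{(g,y)\mid y,gy\in Y^\circ\}$ by $K\times K$. Composition is well defined on it, because the stabilizers in $K$ are central. By $(\dagger)$, with $K_1=K\cap g^{-1}Kg$, it is an \'etale groupoid, and $C_c(\mathcal{G})$ is a subalgebra of $\Hc$.

We claim that a positive $\KMS$ functional $\varphi$ is determined by its restriction to $C_c(\mathcal{G})$. Given $y_0\in Y$, write $y_0=hy_1$ with $y_1\in Y^\circ$. Choose $\Uc\subset Y^\circ\cap h^{-1}Y$ around $y_1$ as in $(\dagger)$, for $K_1=K\cap h^{-1}Kh$. Choose $b\in\Hc$ supported in the $K\times K$-orbit of $\{h\}\times\Uc$, with $b(h,y_1)\neq0$. For each $y$, the function $b(\cdot,y)$ is supported on at most one coset $Kh'$. Hence $bb^*$ is a nonnegative function on $K\bs Y$, positive at $y_0$.

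By compactness, any $f\in\Hc$ is a finite sum $\sum_jb_jb_j^*f'$ with such $b_j$ and with $f'\in\Hc$. Each $b_j$ is an eigenvector of $\sigma_t$. So $\varphi(b_jb_j^*f')$ is a fixed multiple of $\varphi(b_j^*f'b_j)$, and $b_j^*f'b_j\in C_c(\mathcal{G})$. This proves the claim.

\emph{Conclusion.} Let $\varphi$ be a $\KMS$ state. Its restriction to $C_c(\mathcal{G})$ is nonzero, and Neshveyev's theorem describes it by a finite measure on $K\bs Y^\circ$ and a field $\tau$. Let $\mu$ be the $K$-invariant lift of this measure. Quasi-invariance gives \eqref{scaling} for subsets of $Y^\circ$. Here one uses $(\dagger)$ and the equality $[K:K\cap g^{-1}Kg]=[K:K\cap gKg^{-1}]$. So $\mu$ extends uniquely to a solution of \eqref{scaling} on $\Omega$, and $\mu(Y)<\infty$ by Lemma \ref{cover}. A multiple of $\mu$ is therefore a scaling measure.

Under the hypothesis on stabilizers, $Y^\circ$ is conull in $Y$. The functionals $\varphi$ and $\varphi_{\mu,\tau}$ agree on $C_c(\mathcal{G})$, so they are equal, and $\mu(Y)=1$. Uniqueness of $(\mu,\tau)$ is part of Neshveyev's theorem.

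If $\mu$ is not ergodic, the state decomposes along an invariant set. If $\mu$ is ergodic, then $Z_y$ and $\tau_y$ are constant, and the extremal positive definite functions are the characters.
\end{proof}

\subsection{Proof of parts (1) to (4) of the Main Theorem}\label{proofmain}
Let $\beta>\beta_0$. By Lemmas \ref{types} and \ref{dichotomy}, all scaling measures are of the invertible type, so stabilizers are trivial. Proposition \ref{states}, Theorem \ref{measures} and Lemma \ref{JO} identify the $\KMS$ states with the $J_\beta$-invariant probability measures on $S$. Proposition \ref{ergodic} and the remark after Definition \ref{Jbeta} give (2).

The partition function is a constant multiple of $\prod_v\zeta_v$. By Lemma \ref{dichotomy} and its proof, it converges exactly when $\beta>\beta_0$ and $\Lambda_\beta=\emptyset$, that is, when $\beta>\beta_c$. In this range $J_\beta=\Zb$ acts trivially on $S$. Also $m_O$ is a multiple of $N^{-\beta}dg$ on $G_f$, and $\psi(\rho)=\rho$. The extremal state with $\nu=\delta_s$ is thus proportional to
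$$f\mapsto\sum_{g\in K\bs(G_f\cap K_M)}N(g)^{-\beta}f(1,(g,gs)).$$
This is $\Phi_{\beta,y}$ for any invertible $y=(\rho,[x,l])$ with $[x,l\rho]=s$, and (1) follows.

Part (3) follows from Proposition \ref{states} and Lemmas \ref{types} and \ref{dichotomy}.

In case (B), almost every $\nu_\rho$ is an integral of measures $\omega_s^{I_G}$. The fixed loci in $X$ of the noncentral elements of $G(\Q)$ are Lebesgue null. So almost every $s$ has stabilizer $\Zb$, and almost every $y$ has stabilizer
$$Z_O=\{z\in\Zb\mid z_v\in H_v\text{ for all }v\}.$$
Now (4) follows from Proposition \ref{states}, Theorem \ref{measures} and Proposition \ref{ergodic}.\qed

\subsection{The type of the factors}\label{factor}
We prove part (5). The von Neumann algebra of an extremal state is that of the orbit relation on $(K\bs Y^\circ,\mu)$, possibly twisted by a 2-cocycle coming from $\tau$. By \cite[\S2]{FM}, it is of type $\mathrm{III}_1$ if the action $g(y,t)=(gy,t+\log N(g))$ on $\Omega\times\R$ is ergodic.

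Let $\Theta$ be an invariant function with values in $[0,1]$. After convolving in $t$, we may assume that it is uniformly Lipschitz in $t$. Since $\mu$ is ergodic, it suffices to show that $\eta_t$ is independent of $t$ for each $u$. By Proposition \ref{semisimple} and Fourier analysis on $\Pi_I$, it suffices to show that each Lipschitz function $c(t)=\eta_t(f_\chi)$ is constant.

\emph{Case (B).} Let $k$ be the order of $\chi$. For a split prime $p$, take $\lambda$ as in Lemma \ref{stab} for $\rho_p$. Then $\lambda(p)^k$ fixes $\rho$ and $f_\chi$. So $t\mapsto\eta_{\rho,t}(f_\chi)$ has period $kd(\lambda)\log p$. Two primes give incommensurable periods, so this function is constant.

\emph{Case (A).} Choose $\lambda\in\Lambda_\beta$ and put $d=d(\lambda)$. Consider the split primes that also split completely in the class field of $\chi\circ r_\lambda$. For large such $p$ and $r\in K_p\lambda(p)K_p$,
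$$\eta_t^{p,r}(f_\chi)=\eta^{p,1}_{t-d\log p}(f_\chi)=c(t-d\log p)+o(1),$$
where the last step uses $P_p(K_p)\to1$. Fix $\epsilon>0$, and call $p$ \emph{bad for $t$} if $|c(t-d\log p)-c(t)|>\epsilon$. By \eqref{bessel}, the sum of $1/p$ over these primes converges.

By the prime ideal theorem, our primes with $d\log p\in t+[k\epsilon,(k+1)\epsilon)$ have $\sum1/p\gg1/k$ for large $k$. Given $t$ and $t'$, there is therefore some $k$ for which the interval for $t$ contains a prime $p$ not bad for $t$, and the interval for $t'$ contains a prime $p'$ not bad for $t'$. The numbers $t-d\log p$ and $t'-d\log p'$ differ by at most $\epsilon$. Hence $|c(t)-c(t')|\le(2+\mathrm{Lip}\,c)\epsilon$, and $c$ is constant.\qed

\section{Examples}
In this section $K_M=M(\Zh)$, and $K$ is arbitrary.

\subsection{The Siegel modular system}
Let $G=\GSp_{2n}$, with multiplier $\kappa$, and $V=\Q^{2n}$. Let $M$ be either the closure of $G$ or the semigroup $\mathrm{MSp}_{2n}$ used in \cite{HP,Ab1}. In both, singular elements have isotropic image, so $(*)$ holds. Since $\det=\kappa^n$, the inverse temperature for the time evolution defined by $\kappa$ is $b=n\beta$. Put $b_r=nr-r(r-1)/2$, so that $b_n=n(n+1)/2$.

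\begin{theorem}\label{siegel}
For $b>0$, the extremal KMS states of the Siegel system are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$b>b_n+1$ & the points of $\Sh(G,X)$ & type $\mathrm{I}_\infty$\\\hline
$b_n<b\le b_n+1$ & a single state & type $\mathrm{III}_1$\\\hline
$b=b_r$, $1\le r\le n$ & the points of $\prod_p\mathrm{Gr}_r(\Q_p)$ & type $\mathrm{III}_1$\\\hline
all other $b$ & none & \\\hline
\end{tabular}
\end{center}
Here $\mathrm{Gr}_r$ is the variety of kernels of the rank $r$ elements of $M$. These are the coisotropic subspaces of codimension $r$ if $M$ is the closure of $G$, and all subspaces of codimension $r$ if $M=\mathrm{MSp}_{2n}$.
\end{theorem}
\begin{proof}
An element of $\Lambda$ has weights $a_j$ and $c-a_j$, with $c\ge a_1\ge\dots\ge a_n\ge c/2$ and $c\geq1$. We have $d=nc$ and $\delta=\sum_j(n-j+1)(2a_j-c)\le b_nc$. Equality holds for $\lambda_1$, given by $a_j=c=1$. So $n\beta_0=b_n$ and $n\beta_c=b_n+1$. Between these values $\lambda_1\in\Lambda_\beta$, and $r_{\lambda_1}$ maps onto $\Pi_{I_G}=\A_f^\times/\Q_+^\times$. This gives uniqueness.

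Let $b\le b_n$. The invertible orbit then has infinite mass at every prime, and the orbit $\{0\}$ requires $b=0$. By Witt's theorem, an orbit of rank $r\in[1,n]$ is determined by its kernel. It is the space of $r$-tuples of independent, pairwise orthogonal vectors. This space is cut out by $r(r-1)/2$ equations, each scaled by $\kappa$. So its Gelfand-Leray measure is scaled by $|\kappa|^{b_r}$. The mass of the integral tuples is proportional to
$$\int_{\mathrm{M}_r(\Z_p)}|\det A|^{2n-r+1}\,d^\times A,$$
which is finite because $2n-r+1>r-1$. Thus the admissible types occur at $b=b_r$, and are the families of kernels. Each $H_p$ contains elements of every multiplier, so $J_O=G_f$. A scalar fixing a nonzero vector is $1$, so $Z_O=1$.
\end{proof}

For $n>2$ it was conjectured in \cite{Ab2} that transitions occur at $n(n+1)/2$ and $2n$, with no KMS states below the first value. The second value is in fact $n(n+1)/2+1$, and there are $n-1$ smaller values at which KMS states exist. For $n=1$, the extremal $\mathrm{KMS}_1$ states of the Connes-Marcolli system are the points of $\mathbb{P}^1(\Zh)$.

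\subsection{The Hilbert modular system}
Let $F$ be totally real, $G=\mathrm{Res}_{F/\Q}\GL_2$, $M=\mathrm{M}_2(F)$ and $V=F^2$. Then $\beta_0=1$ and $\beta_c=2$. For $1<\beta\le2$, the set $\Lambda_\beta$ contains the cocharacter equal to $(1,0)$ at one embedding and trivial at the others. Its reciprocity map is the identity of $\Gal(F^{\rm ab}/F)$, so the $\KMS$ state is unique, whatever the class number.

For $\beta\le1$, admissibility forces rank one at every prime of $F$, and $\beta=1$. As above, $J_O=G_f$ and $Z_O=1$. So $\Ec_1\cong\mathbb{P}^1(\widehat{\mathcal{O}}_F)$, and there are no KMS states for $0<\beta<1$.

\subsection{A unitary system with partial symmetry breaking}
Let $E$ be imaginary quadratic, $G=\mathrm{GU}(n,n)$ with multiplier $\kappa$, and $M$ the closure of $G$ in $\End_\Q(E^{2n})$. Put $b=2n\beta$. An element of $\Lambda$ is given by $c\ge a_1\ge\dots\ge a_{2n}\ge0$. We have $d=2nc$ and $\delta=\sum_j(2n+1-2j)a_j\le n^2c$. Equality holds only for the multiples of $\lambda_1=(1^n,0^n;c=1)$, which is defined over $\Q$. For $n^2<b\le n^2+1$, the set $\Lambda_\beta$ thus consists of $\lambda_1$ and some of its multiples.

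Let $E^1$ be the norm one torus. The map $(\kappa,\det_E/\kappa^n)$ identifies $\Pi_{I_G}$ with $\A_f^\times/\Q_+^\times\times E^1(\A_f)/E^1(\Q)$, and the image of $r_{\lambda_1}$ is the first factor. Throughout the critical interval we therefore have
$$\Ec_\beta\cong E^1(\A_f)/E^1(\Q),$$
which is infinite.

\section{Several simple factors at an exceptional temperature}\label{counter}

\subsection{States carried by horocycles}
We show that the simplicity hypothesis in case (B) cannot be dropped.

\begin{prop}
There is a BCM pair with $G^\ad=\PGL_2\times\PGL_2$, and an admissible type at $\beta=1/3$, for which the conclusion of Theorem \ref{measures} holds with no closed normal subgroup $J\subset G_f$ in place of $J_O$.
\end{prop}
\begin{proof}
Let $E=\Q(i)$ and
$$M=\{(A,w,B)\in\mathrm{M}_2\times E\times\mathrm{M}_2\mid\Nm\,w=(\det A)^2\det B\}.$$
This is an irreducible hypersurface, regular in codimension one, hence normal. Let it act on $V=\Q^2\oplus E\oplus(\Q^2)^8$, and put $G=M^\times$, $K=G(\Zh)$ and $K_M=M(\Zh)$. The Shimura datum is given by $z\mapsto(h(z),z^3,h(z))$, with $h$ the modular one. We have $N^{-1}=|\det A|^3|\det B|^9$.

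Choose an infinite set $\mathcal{P}$ of primes inert in $E$, with $\sum_{\mathcal{P}}1/p<\infty$. Let $\rho_p^0=(\mathrm{diag}(1,0),0,B_p^0)$, where $B_p^0=\mathrm{diag}(1,p)$ for $p\in\mathcal{P}$ and $B_p^0=1$ otherwise. Its orbit consists of the pairs $(x,B)$, with $x\ne0$ the first column of $A$ and $\det B\in\det B_p^0\cdot\Nm\,E_p^\times$. The measure $dx\,|\det B|^3d^\times B$ makes this type admissible at $\beta=1/3$.

For $p\notin\mathcal{P}$, we have $B\in\GL_2(\Z_p)$ with probability $1-O(p^{-2})$. For $p\in\mathcal{P}$, the determinant has odd valuation. So with probability $1-O(p^{-4})$, the matrix $B$ is uniformly distributed over the $p+1$ left $\GL_2(\Z_p)$-cosets in the double coset of $B_p^0$. Of these cosets, $p$ lie in $\GL_2(\Z_p)U(\Q_p)B_p^0$, where $U$ is the upper unipotent group.

Let $Q\subset G$ be the subgroup defined by $B\in U$. It contains the stabilizer of each $\rho_p^0$. By the Borel-Cantelli lemma, almost surely $\rho_p\in K_pQ(\Q_p)\rho_p^0$ for all large $p$. As in Theorem \ref{measures}, this gives an equivariant map $\psi$ to $G_f/Q(\A_f)$. The split part of the center of $Q$ is central in $G$, and modulo it $Q(\Q)\bs Q(\A)$ has finite volume. We thus obtain a $Q(\A_f)$-invariant probability measure $\nu$ on $S$, and a scaling measure $\mu_\nu$. Its projection to the modular curve of the factor $B$ is carried by countably many closed horocycles.

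Now suppose that a normal subgroup $J$ and an equivariant map $\psi'$ to $G_f/J$ describe all scaling measures of this type. If $J$ has nontrivial image in the second factor $\PGL_2(\A_f)$, it contains the corresponding $\mathrm{SL}_2(\Q_p)$ for some $p$. By Corollary \ref{expand}, $\mu_\nu$ would then project to the hyperbolic area, which is false.

Otherwise $\psi'$ induces an equivariant map to $\PGL_2(\A_f)$. The function $B(\rho_p)^{-1}\psi'(\rho)_p$ is invariant, so it is almost everywhere a constant $c_p$. Then almost surely $B(\rho_p)c_p\in\PGL_2(\Z_p)$ for all large $p$. But for $p\in\mathcal{P}$ this event has probability $O(1/p)$, a contradiction.
\end{proof}

A classification in this remaining case must therefore include measures attached to the cusps. We leave it open.

\begin{thebibliography}{LLN2}
\bibitem[Ab1]{Ab1} I. Abouamal, \emph{Bost-Connes-Marcolli system for the Siegel modular variety}, arXiv:2211.07778.
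\bibitem[Ab2]{Ab2} I. Abouamal, \emph{Transition of type in the von Neumann algebras associated to the Connes-Marcolli $GSp_4$-system}, arXiv:2403.03932.
\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[BC]{BC} J.-B. Bost, A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. 1 (1995).
\bibitem[COU]{COU} L. Clozel, H. Oh, E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
\bibitem[CM]{CM} A. Connes, M. Marcolli, \emph{From physics to number theory via noncommutative geometry, Part I}, arXiv:math/0404128.
\bibitem[CMR]{CMR} A. Connes, M. Marcolli, N. Ramachandran, \emph{KMS states and complex multiplication}, arXiv:math/0501424.
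\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, part 2 (1979).
\bibitem[FM]{FM} J. Feldman, C. C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras II}, Trans. Amer. Math. Soc. 234 (1977).
\bibitem[GMO]{GMO} A. Gorodnik, F. Maucourant, H. Oh, \emph{Manin's and Peyre's conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008); arXiv:math/0601127.
\bibitem[HP]{HP} E. Ha, F. Paugam, \emph{Bost-Connes-Marcolli systems for Shimura varieties. I}, arXiv:math/0507101.
\bibitem[LLN1]{LLN1} M. Laca, N. S. Larsen, S. Neshveyev, \emph{Phase transition in the Connes-Marcolli $GL_2$-system}, J. Noncommut. Geom. 1 (2007).
\bibitem[LLN2]{LLN2} M. Laca, N. S. Larsen, S. Neshveyev, \emph{On Bost-Connes type systems for number fields}, arXiv:0710.3452.
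\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, 1971.
\bibitem[Mo]{Mozes} S. Mozes, \emph{Epimorphic subgroups and invariant measures}, Ergodic Theory Dynam. Systems 15 (1995).
\bibitem[Ne1]{Ne1} S. Neshveyev, \emph{Ergodicity of the action of the positive rationals on the group of finite adeles and the Bost-Connes phase transition theorem}, Proc. Amer. Math. Soc. 130 (2002).
\bibitem[Ne2]{Ne2} S. Neshveyev, \emph{Von Neumann algebras arising from Bost-Connes type systems}, arXiv:0907.1456.
\bibitem[Ne3]{Ne3} S. Neshveyev, \emph{KMS states on the C*-algebras of non-principal groupoids}, arXiv:1106.5912.
\bibitem[Pi]{Pink} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209 (1990).
\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
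\bibitem[Sh]{Shen} Y. Shen, \emph{The $\mathrm{GL}_n$-Connes-Marcolli systems}, arXiv:1609.08727.
\bibitem[Zi]{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
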